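\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\ensuremath{\mathcal{F}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}

\title{Compressed words in fully residually free groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Macdonald's theorem that, for a finitely generated fully residually free group $G$, both the compressed word problem in $G$ and the word problem in $\Aut(G)$ have polynomial time solutions. The normal forms and Lyndon length functions of the original proof are replaced by one ping-pong argument in a free group. The proof also gives a polynomial time algorithm that takes a chain of extensions of centralizers as part of its input.
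\end{abstract}

\tableofcontents

\section{Preliminaries}

A product of $m$ automorphisms from a fixed finite set can stretch a generator of a group to a word of length exponential in $m$, yet that word has a description of size $O(m)$. Schleimer \cite{Schleimer} used this observation, together with Lohrey's algorithm for such \emph{compressed words}, to solve the word problem for automorphisms of a free group in polynomial time. Macdonald \cite{Macdonald} extended both algorithms to finitely generated fully residually free groups.

Macdonald embeds the group in a chain of extensions of centralizers and replaces each stable letter by a large power, written by repeated squaring. We keep this plan. The difficulty is to say how large the powers must be. In \cite{Macdonald} they are chosen from the top of the chain downwards, so cancellation has to be controlled in every intermediate group. This takes a $\Z[t]$-valued length function, normal forms from the theory of infinite words, and a bound on the length of those normal forms. We choose the powers from the bottom upwards, and need to understand cancellation only in the free group.

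Two later proofs pass through more general classes of groups. The groups in question are virtually special \cite{Wise}, so the results of \cite{LS} on right-angled Artin groups and finite extensions apply. They are also hyperbolic relative to free abelian subgroups \cite{Alibegovic,Dahmani}, so the algorithm of Holt and Rees \cite{HR} applies. We use neither theory.

The bottom-up induction goes back to B.~Baumslag \cite{BBaumslag}. The work closest to ours is its quantitative version by Louder and Magee \cite[\S 3]{LM}, who construct, for an application to operator algebras, maps to a free group that are injective on a ball and stretch it polynomially. An earlier polynomial bound, obtained through relative hyperbolicity, is due to Solie \cite{Solie}. The argument in \cite{LM} uses an induction on cancellation trees, and normal forms in amalgams whose length is controlled by the quasiconvexity of maximal abelian subgroups. We replace the former by ping-pong (Lemma~\ref{Lem:Powers}). We avoid the latter altogether: a subword that commutes with a stable letter can be moved past it unchanged, at no cost in length (Lemma~\ref{Lem:Step}).

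Three results are quoted: Lohrey's algorithm for free groups, the Kharlampovich--Myasnikov embedding theorem and, in \S\ref{Sec:Aut} only, the finite generation of $\Aut(G)$. The proof in \cite{Macdonald} relies on the same three facts.

\subsection{The compressed word problem}

A \emph{straight-line program} (SLP) $\A$ over a finite alphabet is a list of productions
\[
A_1\to W_1,\quad\ldots,\quad A_N\to W_N,
\]
where $W_i$ is a word in the letters of the alphabet and the \emph{non-terminals} $A_1,\ldots,A_{i-1}$. By successive substitution each $A_i$ \emph{produces} a word over the alphabet, and $w_\A$ denotes the word produced by $A_N$. We write $|w|$ for the number of letters of a word $w$. The \emph{size} of $\A$ is $|\A|=\sum_i(1+|W_i|)$, so that
\[
|w_\A|\le \prod_i(1+|W_i|)\le 2^{|\A|}.
\]
One can shorten all right-hand sides to at most two symbols with a linear increase in size, so this definition is equivalent to the usual one.

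Let a group $G$ be generated by a finite set $X$, and put $X^\pm=X\cup X^{-1}$. An instance of the \emph{compressed word problem} for $G$ is an SLP $\A$ over $X^\pm$, and the question is whether $w_\A=1$ in $G$. For free groups it was solved by Lohrey \cite{Lohrey}, building on Plandowski \cite{Plandowski}. See \cite[\S\S 2--3]{Schleimer} for the following form.

\begin{lemma}[Lohrey]\label{Lem:Lohrey}
Given an SLP $\A$ over $X^\pm$, the length of the free reduction of $w_\A$ can be computed in polynomial time. In particular, one can decide in polynomial time whether $w_\A=1$ in the free group on $X$.
\end{lemma}

Only the second assertion is needed for Macdonald's theorems.

\subsection{Fully residually free groups and extensions of centralizers}

\begin{definition}
A group $G$ is \emph{fully residually free} if each finite subset of $G\setminus\{1\}$ is disjoint from the kernel of some homomorphism from $G$ to a free group. A finitely generated group with this property is called an \emph{\F-group}, or a \emph{limit group}.
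\end{definition}

Let $F$ be the free group on a finite set $X_0$. A \emph{chain of extensions of centralizers} is a sequence $F=G_0<G_1<\cdots<G_n$ in which
\begin{equation}\label{Eqn:Chain}
G_k=\langle\, G_{k-1},t_k \mid [t_k,c]=1 \text{ for all } c\in C_{G_{k-1}}(u_k)\,\rangle .
\end{equation}
Here $G_k$ is generated by $X_k=X_0\cup\{t_1,\ldots,t_k\}$, and $u_k$ is a word over $X_{k-1}^\pm$ that is non-trivial in $G_{k-1}$.

\begin{lemma}[Kharlampovich--Myasnikov {\cite[Theorem 4]{KM}}]\label{Lem:Embed}
Every \F-group embeds in the last group $G_n$ of some chain \eqref{Eqn:Chain}.
\end{lemma}

Another proof is in \cite[Theorem 4.2]{CG}. As in \cite[\S 3]{LM}, we add stable letters one at a time. The statement is sometimes phrased with maximal abelian subgroups; in a non-trivial \F-group these are exactly the centralizers of non-trivial elements.

We also recall some elementary facts about $F$. Write $l(g)$ for the reduced length of $g\in F$. The group $F$ acts by left multiplication on its Cayley tree, in which $d$ denotes distance and $[x,y]$ the geodesic from $x$ to $y$. Each $v\ne1$ translates a line in this tree, its \emph{axis}, through a distance $\|v\|$ equal to the length of the cyclic reduction of $v$. Thus
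\begin{equation}\label{Eqn:Lengths}
1\le\|v\|\le l(v),\qquad l(v^p)=l(v)+(p-1)\|v\|\quad(p\ge1).
\end{equation}
Finally, two elements of $F$ that satisfy a non-trivial relation commute.

\section{The compressed word problem in \F-groups}

This section is devoted to the first of Macdonald's theorems.

\begin{theorem}\label{Thm:CWP}
The compressed word problem for any \F-group $G$ is decidable in polynomial time.
\end{theorem}

Fix an embedding $G\to G_n$ as in Lemma~\ref{Lem:Embed}. Replacing each generator of $G$ by a fixed word for its image multiplies the size of an SLP by at most a constant. We may therefore assume that $G=G_n$.

\subsection{Big powers in a free group}

The next lemma is G.~Baumslag's big powers lemma \cite{GBaumslag} with an explicit threshold. Arguments with axes and ping-pong are standard in this setting; compare \cite[Lemma 4.13]{Wilton} and \cite[\S 3]{BG}.

\begin{lemma}\label{Lem:Powers}
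Let $m,D\ge1$ be integers, and let $v,h_0,\ldots,h_m\in F$ have length at most $D$. Suppose that $v\neq1$ and that none of $h_1,\ldots,h_{m-1}$ commutes with $v$. If $q_1,\ldots,q_m$ are integers with $|q_i|\,\|v\|\ge4D$, then
\[
h_0v^{q_1}h_1\cdots v^{q_m}h_m\ne1 .
\]
\end{lemma}

\begin{proof}
Let $L$ be the axis of $v$ and $\pi$ the nearest-point projection to $L$. Put
\[
S=\{x\in F \mid d(\pi(1),\pi(x))\ge 2D\}.
\]
We claim that
\begin{enumerate}
\item[(a)] if $x\notin S$ and $1\le i\le m$, then $v^{q_i}x\in S$;
\item[(b)] if $x\in S$ and $0<i<m$, then $h_ix\notin S$.
\end{enumerate}
This suffices. Since $\pi$ does not increase distances, neither $h_m$ nor $h_0^{-1}$ lies in $S$. Starting from $h_m$ and applying (a) and (b) alternately, we find that $v^{q_1}h_1\cdots v^{q_m}h_m$ lies in $S$, and so differs from $h_0^{-1}$.

Claim (a) holds because $\pi(v^{q_i}x)=v^{q_i}\pi(x)$ is at distance at least $4D$ from $\pi(x)$, whereas $\pi(1)$ is within $2D$ of $\pi(x)$.

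For (b), write $h=h_i$ and $c=d(1,L)$, and suppose that $x$ and $hx$ both lie in $S$. For any $y\in S$ the geodesic $[1,y]$ passes through $\pi(1)$ and then $\pi(y)$, so its edges numbered $c+1,\ldots,c+2D$ lie in $L$. Thus the edges with these numbers in $[1,hx]$ lie in $L$, and those in $[h,hx]=h[1,x]$ lie in $hL$. These two geodesics merge at a vertex $z$ of $[1,h]$, which each reaches after at most $D$ edges. Hence the edges numbered $c+1,\ldots,c+D$ of $[z,hx]$ lie in $L\cap hL$.

As $D\ge\|v\|$, there is a vertex $g$ with $g,vg\in L\cap hL$. The element $hvh^{-1}$ translates $hL$ through the distance $\|v\|$, so $hv^{\epsilon}h^{-1}g=vg$ for some $\epsilon=\pm1$. Then $hv^\epsilon h^{-1}=v$, and $h$ commutes with $v$, a contradiction.
\end{proof}

\subsection{Algorithm for the compressed word problem}

\begin{definition}
A homomorphism $\varphi:G_k\to F$ is \emph{$r$-faithful} if $\varphi(w)\ne1$ for every word $w$ over $X_k^\pm$ such that $|w|\le r$ and $w\ne1$ in $G_k$.
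\end{definition}

For any integer $p$, a homomorphism $\varphi:G_{k-1}\to F$ extends to $G_k$ by $t_k\mapsto\varphi(u_k)^p$. Indeed, if $c$ commutes with $u_k$ then $\varphi(c)$ commutes with $\varphi(u_k)^p$.

\begin{lemma}\label{Lem:Step}
Let $r\ge|u_k|$ and $M\ge1$ be integers. Let $\varphi:G_{k-1}\to F$ be $4r$-faithful, with $l(\varphi(x))\le M$ for all $x\in X_{k-1}$. Then $v=\varphi(u_k)$ is non-trivial, and the extension of $\varphi$ by $t_k\mapsto v^p$ is $r$-faithful whenever $p\|v\|\ge4rM$.
\end{lemma}

\begin{proof}
Write $t=t_k$ and $u=u_k$. Since $u\neq 1$ and $|u|\le r$, we have $v\ne1$. Consider a non-trivial element of $G_k$ represented by a word of length at most $r$. Among its representatives of length at most $r$ of the form
\[
w=g_0t^{a_1}g_1\cdots t^{a_m}g_m,
\]
where the $a_i$ are integers and the $g_i$ are possibly empty words over $X_{k-1}^\pm$, choose one with $m$ least. If $m=0$, then $\varphi(w)\ne1$ by hypothesis. So let $m\ge1$.

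By minimality, no $a_i$ is zero. Moreover, no $g_i$ with $0<i<m$ commutes with $u$ in $G_{k-1}$. Otherwise it would commute with $t$, and replacing $t^{a_i}g_it^{a_{i+1}}$ by $g_it^{a_i+a_{i+1}}$ would decrease $m$ without lengthening the word.

For $0<i<m$ the word $g_iug_i^{-1}u^{-1}$ is therefore non-trivial in $G_{k-1}$. It has length at most $4r$, so $\varphi(g_i)$ does not commute with $v$. The image of $w$ is
\[
\varphi(g_0)\,v^{pa_1}\,\varphi(g_1)\cdots v^{pa_m}\,\varphi(g_m),
\]
and this is non-trivial by Lemma~\ref{Lem:Powers} with $D=rM$.
\end{proof}

Iterating the lemma gives exponents in closed form.

\begin{theorem}\label{Thm:Phi}
Let $r\ge\max_k|u_k|$ be a positive integer, and put $P=4^nr$ and $p_k=P^{2^k-1}$. Define $\Phi:G_n\to F$ to be the identity on $F$ and, successively for $k=1,\ldots,n$,
\[
\Phi(t_k)=\Phi(u_k)^{p_k}.
\]
Then $\Phi$ is $r$-faithful.
\end{theorem}

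\begin{proof}
Put $r_k=4^{n-k}r$, and note that $p_0=1$ and $p_k=Pp_{k-1}^2$. We show by induction that the restriction of $\Phi$ to $G_k$ is $r_k$-faithful and that $l(\Phi(x))\le p_k^2$ for $x\in X_k$. This is clear for $k=0$. For $k\ge1$ we have $4r_k=r_{k-1}\le P$, so $p_k\ge4r_kp_{k-1}^2$. Lemma~\ref{Lem:Step}, applied with $r_k$ and $M=p_{k-1}^2$, gives the first assertion. The second follows from
\[
l(\Phi(t_k))\le p_k\,|u_k|\,p_{k-1}^2\le p_k\,P\,p_{k-1}^2=p_k^2. \qedhere
\]
\end{proof}

\begin{example}
Let $F=F(a,b)$, $u_1=u_2=a$ and $u_3=bt_1$. Then
\[
\Phi(t_1)=a^P,\qquad \Phi(t_2)=a^{P^3},\qquad \Phi(t_3)=(ba^P)^{P^7}.
\]
The centralizer extended at the second step is $\langle a,t_1\rangle\simeq\Z^2$. Neither the construction nor its proof requires us to know this.
\end{example}

\begin{proof}[Proof of Theorem~\ref{Thm:CWP}]
Let $\A$ be an SLP over $X_n^\pm$ and put $s=|\A|+\sum_k|u_k|$. Take $\Phi$ from Theorem~\ref{Thm:Phi} with $r=2^s$. Since $|w_\A|\le r$, we have $w_\A=1$ in $G_n$ if and only if $\Phi(w_\A)=1$ in $F$. The exponents are $p_k=2^{e_k}$, where $e_k=(2^k-1)(s+2n)$.

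Regard the letters $t_k$ and $t_k^{-1}$ as non-terminals. In front of the productions of $\A$ insert, for $k=1,\ldots,n$ in this order and for $\epsilon=\pm1$, the productions
\begin{equation}\label{Eqn:Productions}
\begin{aligned}
U_{k,\epsilon,0}&\to u_k^\epsilon,\\
U_{k,\epsilon,j}&\to U_{k,\epsilon,j-1}\,U_{k,\epsilon,j-1}\qquad(1\le j\le e_k),\\
t_k^\epsilon&\to U_{k,\epsilon,e_k}.
\end{aligned}
\end{equation}
As $u_k$ involves only letters of $X_{k-1}^\pm$, the result is an SLP $\B$ over $X_0^\pm$, and $w_\B$ represents $\Phi(w_\A)$. The chain is fixed, so $|\B|=O(|\A|)$, and $\B$ can be written down in polynomial time. Now apply Lemma~\ref{Lem:Lohrey} to $\B$.
\end{proof}

\subsection{A uniform algorithm}

This subsection is not needed for Macdonald's theorems. Both above and in \cite{Macdonald}, the size of the final SLP can be exponential in $n$. Using the factor $\|v\|$ in Lemma~\ref{Lem:Step} removes this dependence.

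\begin{theorem}\label{Thm:Uniform}
Fix $F$. There is a polynomial time algorithm which, given SLPs for words $u_1,\ldots,u_n$ defining a chain \eqref{Eqn:Chain} and an SLP $\A$ over $X_n^\pm$, decides whether $w_\A=1$ in $G_n$.
\end{theorem}

\begin{proof}
Let $s\ge n$ be the total size of the input programs, and put $r=2^s$, $P=4^nr$ and $M_k=(3P)^k$. Starting from the identity on $F$, we extend $\Phi$ to each $G_k$ in turn so that it is $4^{n-k}r$-faithful and $l(\Phi(x))\le M_k$ for $x\in X_k$.

Suppose this has been done on $G_{k-1}$, and let $v=\Phi(u_k)$. Then $v\neq1$ and $\|v\|\le l(v)\le PM_{k-1}$. Let $e_k\ge 0$ be the least integer with $2^{e_k}\|v\|\ge PM_{k-1}$, and set $\Phi(t_k)=v^{2^{e_k}}$. Lemma~\ref{Lem:Step} gives the required faithfulness. Since $2^{e_k}\|v\|\le2PM_{k-1}$, formula \eqref{Eqn:Lengths} gives $l(\Phi(t_k))\le3PM_{k-1}=M_k$.

We record $\Phi(t_k^{\pm1})$ by the productions \eqref{Eqn:Productions}, with $u_k^{\pm1}$ supplied by the input program and its formal inverse (reverse all right-hand sides and invert all letters). As $e_k\le\log_2M_k=O(ns)$, every program that arises has size $O(s+n^2s)$. At step $k$ we already have an SLP for $v$, so Lemma~\ref{Lem:Lohrey} computes $\|v\|=l(v^2)-l(v)$, and hence $e_k$, in polynomial time. One more application of that lemma decides whether $\Phi(w_\A)=1$.
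\end{proof}

\section{Word problem in the automorphism group of an \F-group}\label{Sec:Aut}

We conclude with Macdonald's second theorem.

\begin{theorem}\label{Thm:Aut}
For any \F-group $G$, the group $\Aut(G)$ is finitely generated and its word problem is decidable in polynomial time.
\end{theorem}

In \cite{Macdonald}, finite generation is assembled from known results on JSJ and Grushko decompositions. It can also be read off from the following result.

\begin{lemma}[Guirardel--Levitt {\cite[Theorem 6.5]{GL}}]\label{Lem:Out}
If $G$ is an \F-group, then some subgroup of finite index in $\Out(G)$ has a finite classifying space.
\end{lemma}

The rest is the reduction of Schleimer \cite{Schleimer} and Lohrey--Schleimer \cite{LS}, which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{Thm:Aut}]
By Lemma~\ref{Lem:Out}, $\Out(G)$ is finitely generated. So is the group of inner automorphisms, being a quotient of $G$, and hence so is $\Aut(G)$.

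Fix finite generating sets $Y$ of $G$ and $\Sigma$ of $\Aut(G)$. For each $\sigma\in\Sigma^\pm$ and $y\in Y^\pm$, fix a word $W_{\sigma,y}$ over $Y^\pm$ representing $\sigma(y)$. Given a word $\sigma_1\cdots\sigma_m$ over $\Sigma^\pm$, form the productions
\[
A_{y,0}\to y,\qquad A_{y,j}\to W_{\sigma_j,y}^{(j-1)}\qquad(y\in Y^\pm,\ 1\le j\le m),
\]
where $W^{(j-1)}$ is obtained from $W$ by replacing each letter $z$ with $A_{z,j-1}$. They have total size $O(m+1)$. By induction on $j$, the word produced by $A_{y,j}$ represents $(\sigma_1\circ\cdots\circ\sigma_j)(y)$. Thus $\sigma_1\cdots\sigma_m$ is the identity exactly when, for every $y\in Y$, the word produced from $A_{y,m}\,y^{-1}$ is trivial in $G$. Theorem~\ref{Thm:CWP} decides these $|Y|$ conditions in polynomial time.
\end{proof}

\end{document}
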